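\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Zdeborov\'a--Boettcher identity in the spin glass phase via a symmetry argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zdeborov\'a and Boettcher conjectured that the maximum cut and the minimum bisection of a random $d$-regular graph on $N$ vertices add up to $dN/2+o(N)$. The positive temperature form of the conjecture says that the Ising antiferromagnet, the ferromagnet at zero magnetisation and the $\pm1$ spin glass have the same free energy. This was known for inverse temperatures $\beta$ up to the reconstruction threshold, which is of order $d^{-1/2}$. We prove it for $\beta\le(c/d)^{1/3}$, where $c$ is an absolute constant. For large $d$ this range reaches far into the spin glass phase. The proof adapts a symmetry argument that yields fast rates in Stein's method, and needs no description of replica symmetry breaking. As an application, we show that the zero temperature identity holds with an error of at most $O(d^{1/6}\log d)N$.
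\end{abstract}

\noindent{\bf Keywords:} Ising model, random regular graph, minimum bisection, maximum cut, symmetry argument

\noindent{\bf AMS Subject Classification:} 60K35, 82B44, 05C80

\section{Introduction}

In 2010, Zdeborov\'a and Boettcher \cite{zb} proposed an exact relation between two optimisation problems on a uniformly random simple $d$-regular graph $G$ with $N$ vertices. Throughout, $d\ge3$ is fixed and $N$ tends to infinity through even values. Let $\mathrm{MC}(G)$ be the largest number of edges in a cut, and $\mathrm{MB}(G)$ the smallest number of edges in a cut with equal sides. The conjecture is that, with high probability,
\begin{equation}\label{zb}
\mathrm{MC}(G)+\mathrm{MB}(G)=\frac{dN}{2}+o(N).
\end{equation}
It rests on the prediction that the Ising models behind both problems are equivalent to one and the same spin glass. These models are defined as follows.

\begin{definition}
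Let $\beta>0$ and $\rho\in[-1,1]$. Give the edges of $G$ independent signs $J_e\in\{-1,1\}$ of mean $\rho$. For $\sigma\in\{-1,1\}^N$ and $e=ij$, write $\sigma_e=\sigma_i\sigma_j$. The \emph{free energy} is
\[
p_N(\beta,\rho)=\frac1N\E\log\sum_{\sigma}\exp\Big(\beta\sum_eJ_e\sigma_e\Big).
\]
The \emph{balanced free energy} $p_N^{\mathrm{bal}}(\beta,\rho)$ is defined in the same way, with the sum restricted to $\sum_i\sigma_i=0$.
\end{definition}

The values $\rho=-1,0,1$ give the antiferromagnet, the spin glass and the ferromagnet. Ground states of the antiferromagnet are maximum cuts, and ground states of the balanced ferromagnet are minimum bisections. The positive temperature form of the conjecture asserts that $p_N(\beta,-1)$, $p_N(\beta,0)$ and $p_N^{\mathrm{bal}}(\beta,1)$ have a common limit.

Dembo, Montanari and Sen \cite{dms} compared both cut problems with the Sherrington--Kirkpatrick model, and obtained (\ref{zb}) with the error $o(\sqrt d)N$ as $d\to\infty$. Bayati, Gamarnik and Tetali \cite{bgt} proved that $p_N(\beta,-1)$ converges, but their interpolation does not apply to the balanced ferromagnet. The closest earlier result is due to Gheissari, Perkins and Yap \cite{gpy}. They proved the positive temperature conjecture up to the reconstruction threshold $\tanh\beta=(d-1)^{-1/2}$. In that regime the limit is the annealed value $\log2+\frac d2\log\cosh\beta$. Beyond the threshold lies the spin glass phase, in which the free energy of the antiferromagnet is strictly smaller than the annealed value (Coja-Oghlan et al.\ \cite{clms}). We know of no earlier proof of the identity at any point of this phase, nor of the convergence of $p_N^{\mathrm{bal}}(\beta,1)$ there.

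Our main result establishes both.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $d\beta^3\le c$, then there is a number $p(\beta)$ such that, for every $\rho\in[-1,1]$,
\[
\lim_{N\to\infty}p_N^{\mathrm{bal}}(\beta,\rho)=\lim_{N\to\infty}p_N(\beta,0)=\lim_{N\to\infty}p_N(\beta,-1)=p(\beta).
\]
\end{theorem}

If $\beta=b/\sqrt d$, the reconstruction threshold is near $b=1$, whereas Theorem \ref{main} allows every $b\le c^{1/3}d^{1/6}$. We have not optimised $c$, so the theorem goes beyond \cite{gpy} only when $d$ is large. We do not prove the zero temperature statement (\ref{zb}), but we reduce its error from $o(\sqrt d)N$ to $O(d^{1/6}\log d)N$ (Theorem \ref{cuts}).

The proof is based on the symmetry argument in Gaunt's work on Variance-Gamma approximation \cite[Section 4.1.2]{gaunt}, which has its origin in Pickett \cite{pickett}. There, one summand at a time is removed from a statistic, and the expansion leaves third order remainders that are expectations of odd functions. These would vanish under a symmetric law. A second comparison, with that symmetric law, therefore gains another small factor, and turns a rate $n^{-1/2}$ into $n^{-1}$.

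In our setting the summands are the $d$ edges at a vertex, and the reflection reverses all of their signs. The odd remainders are overlaps of an odd number of replicas, and the small factor is $d\tanh^3\beta$. The new point is that the error in the second comparison is again a combination of odd overlaps. We thus obtain a closed system of inequalities whose only solution is zero. One term of the expansion, the magnetisation, has a large coefficient. We control it by using the symmetry argument once more.

Several standard tools also enter. The expansion in overlaps is that of Franz and Leone \cite{fl} and Guerra and Toninelli \cite{gt}. Interpolation at a single vertex follows Talagrand's cavity method \cite{tal}. Unmatched half-edges are used as in \cite{bgt} and in Coja-Oghlan and Perkins \cite{cp}.

Section 2 introduces a perturbed model and its basic properties. In Section 3 we derive an identity for a single vertex and bound its remainder. In Section 4 we prove that odd overlaps vanish, deduce Theorem \ref{main}, and apply it to cuts. Appendix A contains the proofs of the lemmas of Section 2. Appendix B lists the standard facts that we use.

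\section{The perturbed model}

We perturb the model in three ways. A few edges are deleted, a few vertices receive a reduced bias, and the balance constraint is replaced by a penalty.

\begin{definition}\label{model}
Let $\lambda\ge0$ and $\eta\in[0,1/2]$. Attach $d$ half-edges to each vertex, and pair all half-edges by a uniform perfect matching. Delete each edge independently with probability $\eta$. Give the vertices independent labels $t_i$ with law
\[
\nu=(1-\eta)\delta_1+\eta\,\mathrm{Unif}[0,1].
\]
Given these data, each retained edge $e=ij$ receives an independent sign $J_e$ of mean $\rho t_it_j$. The \emph{system} consists of the labels, the retained edges and their signs. Put
\[
m(\sigma)=\frac1N\sum_it_i\sigma_i,\qquad
H(\sigma)=\beta\sum_{e\ \mathrm{retained}}J_e\sigma_e-\frac{\lambda N}{2}m(\sigma)^2,
\]
and $P_N(\rho,\lambda,\eta)=N^{-1}\E\log\sum_\sigma e^{H(\sigma)}$.
\end{definition}

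Until Section 4.2 we assume that $\eta>0$. We write $\theta=\tanh\beta$. The letter $K$ denotes an absolute constant that may change from line to line. Terms $o(1)$ tend to zero as $N\to\infty$ with all other parameters fixed, uniformly in the variable $t\in[0,1]$ below.

Let $\sigma^1,\sigma^2,\ldots$ be independent samples (replicas) from the Gibbs measure proportional to $e^H$. We write $\la\cdot\ra$ for the average over them, and $s(f)=(\la f^2\ra-\la f\ra^2)^{1/2}$. For a function $x$ of one configuration and a finite set $B$ of indices, put $x^l=x(\sigma^l)$ and $x^B=\prod_{l\in B}x^l$. To avoid confusion, powers of $m$ and of $r$ below are written with numerals, and replica indices with letters. We set $[k]=\{1,\ldots,k\}$.

The half-edges of deleted edges are called \emph{free}. Let $\C$ be the set of free half-edges, and $v(h)$ the vertex of a half-edge $h$. The \emph{overlaps} are
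\[
R_B=\frac{1}{|\C|\vee1}\sum_{h\in\C}t_{v(h)}\sigma_{v(h)}^B,\qquad R_k=R_{[k]},\qquad a_k=\big(\E\la R_k^2\ra\big)^{1/2}.
\]
Note that $|R_B|\le1$. We write $r$ for $R_1$, regarded as a function of one configuration.

We single out vertex $1$, with spin $\ep=\sigma_1$ and half-edges $h_1,\ldots,h_d$. For $j=0,1,2$, let $\Prob_t^j$ and $\E_t^j$ denote probability and expectation given that $t_1=t$ and that $h_1,\ldots,h_j$ are free.

A \emph{test function} is a polynomial in the variables $\ep^l$, $m^l$ and $R_B$, with coefficients that do not depend on $N$. It is \emph{global} if it does not involve the variables $\ep^l$. Adding or deleting one edge changes a test function by $O(1/(|\C|\vee1))$, uniformly in the spins. Its partial derivative in $t_1$ satisfies the same bound. Since $|\C|/(\eta dN)\to1$ in probability, these quantities have expectation $o(1)$, and we absorb them into error terms.

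The first lemma describes the effect of conditioning at vertex $1$.

\begin{lemma}\label{basic}
Let $g$ be a global test function.

(i) For $j=0,1,2$, we have $\int_0^1\E_t^j\la g\ra\,\dd t=\E\la g\ra+o(1)$.

(ii) For $n\ge1$,
\[
\E\la R_ng\ra=\int t\,\E_t^1\la\ep^{[n]}g\ra\,\nu(\dd t)+o(1),\qquad
\E\la mg\ra=\int t\,\E_t^0\la\ep g\ra\,\nu(\dd t).
\]

(iii) Let $j\in\{0,1\}$. Under $\Prob_t^j$, the half-edge $h_{j+1}$ is free with probability $\eta+o(1)$, and in that case the system has law $\Prob_t^{j+1}$. Given that $h_{j+1}$ is not free, the law of the system is within $o(1)$ in total variation of the following. Draw a system from $\Prob_t^{j+1}$, choose $h\in\C$ uniformly, and join $h_{j+1}$ to $h$ by an edge whose sign has mean $\rho\,t\,t_{v(h)}$.
\end{lemma}

In (iii), the event $v(h)=1$ has probability $o(1)$ and can be ignored. The next lemma shows that the bias affects the free energy only through odd overlaps.

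\begin{lemma}\label{deriv}
For all $\beta>0$ and $\lambda\ge0$, we have $|\partial_\rho P_N|\le d\beta/2$ and
\[
\partial_\rho P_N=\frac{d(1-\eta)}{2}\sum_{k\ \mathrm{odd}}\frac{\theta^k}{k}a_k^2+o(1).
\]
\end{lemma}

We also need two consequences of a strong penalty. Define
\[
\lambda_0=\theta^{-4}+4(1+\beta d)\theta^{-2}.
\]

\begin{lemma}\label{apriori}
(i) Let $\eta\in[0,1/2]$ and $u>0$. If $\lambda u^2\ge4(1+\beta d)$, then the Gibbs probability of $\{|m|>u\}$ tends to zero, uniformly over all systems.

(ii) If $\eta>0$, $\beta\le1/20$ and $\lambda\ge\lambda_0$, then $(\E\la r^4\ra)^{1/2}\le K\theta a_1+o(1)$.
\end{lemma}

\section{An identity for a single vertex}

\subsection{The expansion for one edge}

Let $f$ be a function of $n$ replicas. Suppose that an edge of sign $J$ is added between the vertices $1$ and $v$, and put $x=\ep\sigma_v$. Since $e^{\beta Jx}=\cosh\beta\,(1+\theta Jx)$, the new Gibbs average of $f$ is
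\begin{equation}\label{edge}
\frac{\la f\prod_{l=1}^n(1+\theta Jx^l)\ra}{(1+\theta J\la x\ra)^n}=\sum_{k\ge0}(\theta J)^kD_kf,\qquad
D_kf=\sum_{|B|=k}c_n(B)\la fx^B\ra.
\end{equation}
Here $c_n(B)=(-1)^i\binom{n+i-1}{i}$ if $B$ is the union of a subset of $[n]$ with $\{n+1,\ldots,n+i\}$ for some $i\ge0$, and $c_n(B)=0$ otherwise. The sum of $|c_n(B)|$ over $|B|=k$ is the coefficient of $z^k$ in $(1+z)^n(1-z)^{-n}$. It equals $2n$ for $k=1$. Evaluating the series at $z=1/5$ gives
\begin{equation}\label{coef}
\sum_{|B|=k}|c_n(B)|\le5^k(3/2)^n.
\end{equation}

Taking $v=v(h)$ and averaging $t_vD_kf$ over $h\in\C$, we obtain
\[
T_kf=\sum_{|B|=k}c_n(B)\la f\ep^BR_B\ra.
\]
For a function $g$ of one configuration, define the covariance
\[
\Gamma(f,g)=\Big\la f\sum_{l=1}^n\big(g^l-g^{n+1}\big)\Big\ra.
\]

\begin{lemma}\label{cs}
We have $T_1f=\Gamma(f,\ep r)$ and $|\Gamma(f,g)|\le\sqrt n\,s(f)s(g)$. For $k\ge1$,
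\[
|T_kf|\le5^k(3/2)^ns(f)\la R_k^2\ra^{1/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the values of $c_n$. The second holds because $\Gamma(f,g)$ is the covariance of $f$ with $\sum_{l\le n}g^l$, which has variance $ns(g)^2$. By (\ref{edge}), $D_k$ vanishes on constants when $k\ge1$. We may thus replace $f$ by $f-\la f\ra$ in $T_kf$, and then use (\ref{coef}) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The identity and estimates for its remainder}

We now vary the label of vertex $1$. The first order terms combine into an effective field
\[
b_j=\kappa_jr-\lambda m,\qquad\kappa_j=(d-j)(1-\eta)\rho\theta,\qquad j=0,1.
\]
The remainder is measured by the quantities
\[
\delta=d\theta^3,\qquad A=\sup_{k\ \mathrm{odd}}2^{-k}\limsup_{N\to\infty}a_k,\qquad
S_j(f)=\Big(\int_0^1\E_t^j\big[s(f)^2\big]\,\dd t\Big)^{1/2}.
\]
Observe that $A\le1/2$, and that $a_k\le2^kA+o(1)$ for each odd $k$.

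\begin{proposition}\label{identity}
Let $\beta\le1/20$, $\lambda\ge\lambda_0$ and $j\in\{0,1\}$. For every test function $f$ of $n$ replicas,
\begin{equation}\label{id}
\frac{\dd}{\dd t}\E_t^j\la f\ra=\E_t^j\,\Gamma(f,\ep b_j)+\mathcal E(t),
\end{equation}
where
\begin{equation}\label{rem}
\int_0^1|\mathcal E(t)|\,\dd t\le K2^n\delta A\,S_{j+1}(f)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The label $t_1=t$ enters in three places. Its explicit appearance in $f$ contributes $o(1)$ to the derivative. Since $\partial H/\partial t_1=-\lambda\ep m$, its appearance in $H$ contributes $-\lambda\E_t^j\Gamma(f,\ep m)$. Finally, it enters the laws of the signs at vertex $1$. Loops do not affect the Gibbs measure. A retained edge from $1$ to $v\ne1$ contributes the expectation of
\[
\frac{\rho t_v}{2}\big(\la f\ra_{J=1}-\la f\ra_{J=-1}\big),
\]
where the subscript fixes the sign of that edge. The half-edges $h_{j+1},\ldots,h_d$ are exchangeable. By Lemma \ref{basic}(iii) and (\ref{edge}), their total contribution is
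\[
(d-j)(1-\eta)\rho\sum_{k\ \mathrm{odd}}\theta^k\,\E_t^{j+1}T_kf+o(1).
\]
Therefore (\ref{id}) holds with $\mathcal E=\mathcal E_1+\mathcal E_2+o(1)$, where
\begin{align*}
\mathcal E_1&=(d-j)(1-\eta)\rho\sum_{k\ge3,\ k\ \mathrm{odd}}\theta^k\,\E_t^{j+1}T_kf,\\
\mathcal E_2&=\kappa_j\big\{\E_t^{j+1}\Gamma(f,\ep r)-\E_t^j\Gamma(f,\ep r)\big\}.
\end{align*}

We first bound $\mathcal E_1$. Lemma \ref{cs}, the Cauchy--Schwarz inequality and Lemma \ref{basic}(i) give
\[
\int_0^1|\E_t^{j+1}T_kf|\,\dd t\le5^k(3/2)^nS_{j+1}(f)\big(2^kA+o(1)\big)
\]
for each odd $k$. The last factor may also be replaced by $1$, so the error terms can be summed by dominated convergence. As $10\theta\le1/2$,
\[
\int_0^1|\mathcal E_1|\,\dd t\le d(3/2)^nA\,S_{j+1}(f)\sum_{k\ge3}(10\theta)^k+o(1)\le K2^n\delta A\,S_{j+1}(f)+o(1).
\]

To bound $\mathcal E_2$, we use Lemma \ref{basic}(iii) again. Draw a system from $\Prob_t^{j+1}$, and consider the function of $n+1$ replicas
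\[
F=(f-\la f\ra)\sum_{l=1}^n\big((\ep r)^l-(\ep r)^{n+1}\big).
\]
The constant $\la f\ra$ is computed in this system and then held fixed. Covariances are unaffected by constants. Hence the Gibbs average of $F$ equals $\Gamma(f,\ep r)$ before the new edge is added, and also afterwards, up to a negligible error. By (\ref{edge}), adding the edge changes this average by $\sum_{k\ge1}(\theta J)^kD_kF$.

After averaging over $J$ and $h$, the term $k=1$ becomes $\rho t\theta\,T_1F$. The Cauchy--Schwarz inequality gives
\[
|T_1F|\le2(n+1)\max_l\la|Fr^l|\ra\le4n(n+1)\,s(f)\la r^4\ra^{1/2}.
\]
For $k\ge2$, (\ref{coef}) gives
\[
|D_kF|\le5^k(3/2)^{n+1}\la|F|\ra\le5^k(3/2)^{n+1}\,2n\,s(f)\la r^2\ra^{1/2}.
\]
We integrate over $t$, and use $|\kappa_j|\le d\theta$ and Lemma \ref{basic}(i), to obtain
\[
\int_0^1|\mathcal E_2|\,\dd t\le K2^nd\theta\,S_{j+1}(f)\big\{\theta(\E\la r^4\ra)^{1/2}+\theta^2a_1\big\}+o(1).
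\]
By Lemma \ref{apriori}(ii), the expression in braces is at most $K\theta^2A+o(1)$. This proves (\ref{rem}).
\end{proof}

For a test function $g$ of one replica, Lemma \ref{basic}(iii) and (\ref{tilt}) also give
\begin{equation}\label{compare}
S_1(g)\le e^\beta S_0(g)+o(1).
\end{equation}

\section{Limit theorems for biased Ising models}

\subsection{Vanishing of the odd overlaps}

\begin{theorem}\label{odd}
There is an absolute constant $c>0$ such that the following holds. If $d\beta^3\le c$, $\lambda\ge\lambda_0$, $\rho\in[-1,1]$ and $0<\eta\le1/2$, then $a_k\to0$ as $N\to\infty$ for every odd $k$.
\end{theorem}

We take $c\le20^{-3}$, so that $\beta\le1/20$ and Proposition \ref{identity} applies. Both parts of the proof use the following symmetry.

\begin{lemma}\label{reflect}
Let $f=\ep^{[n]}g$, where $n$ is odd and $g$ is a global test function. Then, for $j=0,1$,
\[
\int t\,\E_t^j\la f\ra\,\nu(\dd t)=\int_0^1w(t)\,\frac{\dd}{\dd t}\E_t^j\la f\ra\,\dd t,\qquad w(t)=\int_{[t,1]}u\,\nu(\dd u).
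\]
Moreover, $1/2\le w\le1$.
\end{lemma}

\begin{proof}
Suppose that $t_1=0$. The signs at vertex $1$ are then symmetric, and neither $m$ nor any $R_B$ depends on the spin at vertex $1$. Reversing the signs of all edges from $1$ to other vertices preserves $\Prob_0^j$, and transforms the Gibbs measure by $\ep\mapsto-\ep$. Since $f$ is odd under this reflection, $\E_0^j\la f\ra=0$. The formula now follows from Fubini's theorem. The lower bound on $w$ comes from the atom of $\nu$ at $1$.
\end{proof}

\subsubsection{Proof, part I: Bounding the overlaps by the effective field}

Fix an odd $n$, and let $f=\ep^{[n]}R_n$. By Lemmas \ref{basic}(ii) and \ref{reflect},
\[
a_n^2\le\int_0^1\Big|\frac{\dd}{\dd t}\E_t^1\la f\ra\Big|\,\dd t+o(1).
\]
Since $s(f)^2\le\la R_n^2\ra$, Lemma \ref{basic}(i) shows that $S_1(f)$ and $S_2(f)$ are at most $a_n+o(1)$. Proposition \ref{identity} with $j=1$, together with Lemma \ref{cs}, now yields
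\[
a_n^2\le a_n\big\{\sqrt n\,S_1(\ep b_1)+K2^n\delta A\big\}+o(1).
\]
Hence
\[
a_n\le\sqrt n\,S_1(\ep b_1)+K2^n\delta A+o(1).
\]
We have $|b_1-b_0|\le\theta|r|$. By the triangle inequality, (\ref{compare}) and Lemma \ref{basic}(i),
\[
S_1(\ep b_1)\le e^\beta S_0(\ep b_0)+\theta a_1+o(1).
\]
It follows that
\begin{equation}\label{partone}
a_n\le K2^n\big\{S_0(\ep b_0)+(\delta+\theta)A\big\}+o(1).
\end{equation}

It remains to bound $S_0(\ep b_0)$. The two terms of $b_0$ cannot be estimated separately, because $d\theta$ and $\lambda$ may be large.

\subsubsection{Proof, part II: Symmetry argument for the effective field}

We take the field itself as a test function. Let $f=\ep b_0$ and $S=S_0(f)$. With $n=1$ and $j=0$, the main term of (\ref{id}) is $\E_t^0[s(f)^2]$, which is nonnegative. Lemmas \ref{basic}(ii) and \ref{reflect}, followed by Proposition \ref{identity} and (\ref{compare}), give
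\begin{equation}\label{lower}
\E\la mb_0\ra=\int_0^1w(t)\,\frac{\dd}{\dd t}\E_t^0\la f\ra\,\dd t\ge\frac12S^2-K\delta AS-o(1).
\end{equation}
The penalty provides a bound in the other direction. Since $|\kappa_0|\le d\theta$ and $\lambda\ge\theta^{-4}$,
\[
mb_0=\kappa_0mr-\lambda m^2\le\frac{\kappa_0^2r^2}{4\lambda}\le\frac{\delta^2r^2}{4}.
\]
Thus $\E\la mb_0\ra\le\delta^2A^2+o(1)$. Combining this with (\ref{lower}) and solving the quadratic inequality, we find that
\[
S\le K\delta A+o(1).
\]

We substitute this into (\ref{partone}), divide by $2^n$, take the upper limit in $N$, and then take the supremum over odd $n$. The result is
\[
A\le K(\delta+\theta)A\le K(c+c^{1/3})A,
\]
with an absolute constant $K$. Choose $c$ so small that $K(c+c^{1/3})<1$. As $A$ is finite, it must be zero. This proves Theorem \ref{odd}.\hfill$\square$

\begin{remark}
\emph{The argument makes no assumption about overlaps of even order, which may fluctuate in any way. They enter only through the bound on $D_kF$ for $k\ge2$, where the spins are bounded by $1$. This is why the proof is not affected by the spin glass transition at $d\theta^2\approx1$.}
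\end{remark}

\subsection{Extension to the original models}

\begin{proof}[Proof of Theorem \ref{main}]
Write $q_N(\rho,\lambda)=P_N(\rho,\lambda,0)$. We couple the models with parameters $\eta$ and $0$ by using the same matching. An edge keeps the same sign in both unless it is deleted or meets a vertex with label less than $1$. The expected number of such exceptional edges is at most $3\eta dN/2$. The two penalties differ by at most $\lambda\,\#\{i:t_i<1\}$. Consequently,
\[
|P_N(\rho,\lambda,\eta)-q_N(\rho,\lambda)|\le(3\beta d+\lambda)\eta.
\]
We integrate the formula of Lemma \ref{deriv} over $\rho$ by dominated convergence, letting first $N\to\infty$ and then $\eta\to0$. For $\lambda\ge\lambda_0$, Theorem \ref{odd} gives
\begin{equation}\label{flat}
q_N(\rho,\lambda)=q_N(0,\lambda)+o(1).
\end{equation}
For $\lambda=0$, the nonnegativity of the series in Lemma \ref{deriv} gives
\begin{equation}\label{mono}
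q_N(-1,0)\le q_N(0,0)+o(1).
\end{equation}

When $\rho=\lambda=\eta=0$, reversing the signs at vertex $i$ shows that $\E\la\sigma_i\sigma_j\ra=0$ for $j\ne i$. Hence $\E\la m^2\ra=1/N$ in that model, and Jensen's inequality gives
\begin{equation}\label{free}
q_N(0,0)-\frac{\lambda}{2N}\le q_N(0,\lambda)\le q_N(0,0).
\end{equation}
Since $q_N(-1,0)\ge q_N(-1,\lambda)$, relations (\ref{flat})--(\ref{free}) imply that
\begin{equation}\label{allequal}
q_N(-1,0)=q_N(0,0)+o(1),\qquad q_N(\rho,\lambda)=q_N(0,0)+o(1)\quad(\lambda\ge\lambda_0).
\end{equation}

Next, let $q_N^{\mathrm{bal}}(\rho)$ be the free energy of the model with $\eta=0$, restricted to balanced configurations. The penalty vanishes on these, so $q_N^{\mathrm{bal}}(\rho)\le q_N(\rho,\lambda)$. For the converse, fix $u\in(0,1)$ and choose $\lambda\ge\lambda_0$ with $\lambda u^2\ge4(1+\beta d)$. By Lemma \ref{apriori}(i), configurations with $|m|>u$ may be discarded.

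Each remaining configuration can be balanced by flipping at most $uN/2$ spins, which changes the interaction term by at most $\beta duN$. Each balanced configuration arises in this way at most $e^{N\mathsf h(u/2)}$ times, where $\mathsf h$ is the binary entropy function. Therefore
\[
q_N(\rho,\lambda)\le q_N^{\mathrm{bal}}(\rho)+\beta du+\mathsf h(u/2)+o(1).
\]
As $u$ is arbitrary, (\ref{allequal}) shows that $q_N^{\mathrm{bal}}(\rho)=q_N(0,0)+o(1)$.

By Appendix B.2, passing from the random matching to the uniform simple graph changes each of these free energies by $o(1)$. So the three sequences in the theorem differ by $o(1)$. One of them converges by Appendix B.3.
\end{proof}

The conjecture can also be expressed in terms of typical cuts, as in \cite{gpy}. Let $x_N^-(\beta)$ be the expected proportion of edges with $\sigma_e=-1$ under the antiferromagnet. Let $x_N^+(\beta)$ be the same proportion under the balanced ferromagnet.

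\begin{corollary}
For all but countably many $\beta\in(0,(c/d)^{1/3})$, we have $x_N^+(\beta)+x_N^-(\beta)\to1$.
\end{corollary}

\begin{proof}
The functions $p_N(\cdot,-1)$ and $p_N^{\mathrm{bal}}(\cdot,1)$ are convex. Their derivatives are $\frac d2(2x_N^--1)$ and $\frac d2(1-2x_N^+)$. Both derivatives converge to $p'(\beta)$ wherever the convex limit $p$ is differentiable.
\end{proof}

\subsection{Application: Maximum cut and minimum bisection}

\begin{theorem}\label{cuts}
There is an absolute constant $K$ such that, for every $d\ge3$, with probability tending to one as $N\to\infty$,
\[
\Big|\mathrm{MC}(G)+\mathrm{MB}(G)-\frac{dN}{2}\Big|\le KNd^{1/6}\log d.
\]
\end{theorem}

\begin{proof}
By Appendix B.2, it is enough to treat the expectations. The normalised ground state energies of the antiferromagnet and the balanced ferromagnet are
\[
e^-=\frac2N\E\,\mathrm{MC}(G)-\frac d2,\qquad e^+=\frac d2-\frac2N\E\,\mathrm{MB}(G).
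\]
We must bound $|e^--e^+|$. Choose $\beta$ with $d(2\beta)^3=c$. For any function $U$ on a finite set,
\[
\log\sum e^{2\beta U}-\log\sum e^{\beta U}\le\beta\max U\le\log\sum e^{\beta U}.
\]
We apply this to both models, and use Theorem \ref{main} at $\beta$ and at $2\beta$. Together with convexity, this gives
\begin{align}
\beta|e^--e^+|&\le2p_N(\beta,0)-p_N(2\beta,0)+o(1)\nonumber\\
&\le p_N(\beta,0)-\beta\,\partial_\beta p_N(\beta,0)+o(1)=\frac1N\E\,\mathrm{Ent}(\sigma)+o(1).\label{ent}
\end{align}
Here $\mathrm{Ent}$ is the Shannon entropy under the Gibbs measure of the spin glass on $G$.

We first show that edge variables fluctuate little under this measure. Let $y_e$ be the Gibbs average of $\sigma_e$ after the edge $e$ is removed. It is independent of $J_e$, and $\la J_e\sigma_e\ra=(\theta+J_ey_e)/(1+\theta J_ey_e)$. Averaging over $J_e$, we obtain
\[
\partial_\beta p_N(\beta,0)=\frac1N\E\sum_e\frac{\theta(1-y_e^2)}{1-\theta^2y_e^2}\ge\frac\theta N\E\sum_e(1-y_e^2).
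\]
The left side is at most $N^{-1}\E\max_\sigma\sum_eJ_e\sigma_e$. This is at most $\sqrt d$, since it involves the maximum of $2^N$ sums of $dN/2$ independent symmetric signs.

Let $\pi_e$ be the Gibbs probability of the less likely value of $\sigma_e$. By (\ref{tilt}),
\[
\pi_e\le\tfrac12s(\sigma_e)^2\le\tfrac12e^{2\beta}(1-y_e^2).
\]
Hence the expected average $\bar\pi$ of $\pi_e$ over the edges satisfies
\[
\bar\pi\le\frac{e^{2\beta}}{\theta\sqrt d}\le Kd^{-1/6}.
\]

Now order the vertices uniformly at random. If a vertex precedes all of its neighbours, record its spin. Otherwise, record $\sigma_e$ for the edge to its earliest neighbour. Given the order, these records determine $\sigma$. For a given vertex, each of the $d+1$ alternatives has probability $1/(d+1)$. Subadditivity of entropy, averaged over the order, gives
\[
\mathrm{Ent}(\sigma)\le\frac{N\log2}{d+1}+\frac{2}{d+1}\sum_e\mathsf h(\pi_e).
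\]
Since $\mathsf h$ is concave and increasing on $[0,1/2]$,
\[
\frac1N\E\,\mathrm{Ent}(\sigma)\le\frac1d+\mathsf h(\bar\pi)\le Kd^{-1/6}\log d.
\]
Inserting this in (\ref{ent}) and dividing by $\beta=\frac12(c/d)^{1/3}$ completes the proof.
\end{proof}

\begin{remark}
\emph{The condition $d\beta^3\le c$ comes from the term $k=3$ in $\mathcal E_1$. A proof of (\ref{zb}) along these lines would need a contraction estimate that is uniform as $\beta\to\infty$. We have no such estimate.}
\end{remark}

\appendix

\section{Proofs of the lemmas of Section 2}

\subsection{Proof of Lemma \ref{basic}}

(i) Let $B_i$ be the event that $t_i<1$ and the first $j$ half-edges of vertex $i$ are free. Given the matching, $B_i$ has probability $\eta^{j+1}$ unless there is a loop at $i$. Also, $B_i$ and $B_{i'}$ are conditionally independent unless $i$ and $i'$ are adjacent. These exceptions have probability $O(1/N)$, so $N^{-1}\sum_i\mathbf 1_{B_i}\to\eta^{j+1}$ in $L^2$. The bounded variable $\la g\ra$ is invariant under relabelling of the vertices. Therefore
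\[
\int_0^1\E_t^j\la g\ra\,\dd t=\E\big[\la g\ra\mid B_1\big]
=\frac{1}{\Prob(B_1)}\E\Big[\la g\ra\,\frac1N\sum_i\mathbf 1_{B_i}\Big]=\E\la g\ra+o(1).
\]

(ii) The second formula follows from exchangeability of the vertices. For the first, replace the denominator in the factor $R_n$ by $\eta dN$. This costs $o(1)$, because $|\C|/(\eta dN)\to1$ in $L^1$. The $dN$ half-edges are exchangeable, and each is free with probability $\eta$, independently of the labels. The formula follows.

(iii) The first statement is immediate, since a loop at vertex $1$ has probability $O(1/N)$ under each conditional law. In the absence of such a loop, the deletion mark of the edge through $h_{j+1}$ is independent of the matching, the labels and the other marks. Start with a system in which this edge is retained, and delete it. The resulting system has law $\Prob_t^{j+1}$, up to $o(1)$ in total variation, and the same holds jointly with the pairing of its free half-edges.

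Under $\Prob_t^{j+1}$, given the system, this pairing is a uniform perfect matching of $\C$. The former partner of $h_{j+1}$ is thus uniform on $\C\setminus\{h_{j+1}\}$. As $|\C|\to\infty$ in probability, we may take it to be uniform on $\C$. The sign of the edge has the stated law by Definition \ref{model}.\hfill$\square$

\subsection{Proof of Lemma \ref{deriv}}

For a retained edge $e=ij$, let $y_e$ be the Gibbs average of $\sigma_e$ with $e$ removed. Changing $J_e$ from $-1$ to $1$ increases the logarithm of the partition function by $2\operatorname{artanh}(\theta y_e)$. Differentiating the laws of the signs gives
\[
\partial_\rho P_N=\frac1N\E\sum_{e=ij\ \mathrm{retained}}t_it_j\operatorname{artanh}(\theta y_e).
\]
Each summand has absolute value at most $\beta$, which proves the first claim. By exchangeability of the half-edges and Lemma \ref{basic}(iii) with $j=0$,
\[
\partial_\rho P_N=\frac{d(1-\eta)}{2}\int t\,\E_t^1\Big[\frac{1}{|\C|}\sum_{h\in\C}t_{v(h)}\operatorname{artanh}\big(\theta\la\ep\sigma_{v(h)}\ra\big)\Big]\nu(\dd t)+o(1).
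\]
Expanding $\operatorname{artanh}$ turns the expression in square brackets into
\[
\sum_{k\ \mathrm{odd}}\frac{\theta^k}{k}\la\ep^{[k]}R_k\ra.
\]
Now apply Lemma \ref{basic}(ii) to each term, and use dominated convergence.\hfill$\square$

\subsection{Proof of Lemma \ref{apriori}}

(i) Choosing the spins greedily gives a configuration with $|m|\le1/N$. The interaction term of $H$ has absolute value at most $\beta dN/2$. So the probability in question is at most
\[
2^N\exp\Big(\beta dN+\frac{\lambda}{2N}-\frac{\lambda u^2N}{2}\Big),
\]
which tends to zero.

(ii) Lemma \ref{basic}(ii) with $g=r^3$ gives
\[
\E\la r^4\ra-\E\la mr^3\ra=\int t\big\{\E_t^1\la\ep r^3\ra-\E_t^0\la\ep r^3\ra\big\}\nu(\dd t)+o(1).
\]
By Lemma \ref{basic}(iii) and (\ref{tilt}), the expression in braces has absolute value at most $(e^{2\beta}-1)\E_t^0\la|r|^3\ra+o(1)$. Moreover, $e^{2\beta}-1\le3\theta$. Part (i) with $u=\theta$ gives $\E\la mr^3\ra\le\theta\E\la|r|^3\ra+o(1)$. Hence
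\[
\E\la r^4\ra\le4\theta\,\E\la|r|^3\ra+o(1)\le4\theta a_1(\E\la r^4\ra)^{1/2}+o(1),
\]
and the claim follows.\hfill$\square$

\section{Standard properties of Gibbs measures and random regular graphs}

\subsection{Adding or deleting an edge}

Adding or deleting one edge multiplies each Gibbs probability by a factor in $[e^{-2\beta},e^{2\beta}]$. Let a prime refer to the modified measure, and let $g$ be a function of one configuration. Then
\begin{equation}\label{tilt}
|\la g\ra'-\la g\ra|\le(e^{2\beta}-1)\la|g|\ra,\qquad s'(g)\le e^\beta s(g).
\end{equation}
The second bound holds because $s(g)^2=\min_a\la(g-a)^2\ra$.

\subsection{Concentration and simple graphs}

The following facts are in Wormald \cite[Section 2]{wormald}. For fixed $d$, the random matching gives a simple graph with probability bounded away from zero, and conditionally on this event the graph is uniform. If a function $X$ of the matching changes by at most $L$ when two pairs exchange partners, then
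\[
\Prob(|X-\E X|\ge u)\le2\exp\Big(-\frac{u^2}{dNL^2}\Big).
\]
So the means of $X$ in the two models differ by $O(\sqrt N)$, and $X/N$ concentrates in both. This applies to $\mathrm{MC}$ and $\mathrm{MB}$, and to the logarithms of our partition functions after averaging over the signs.

\subsection{Convergence for the antiferromagnet}

For every $d\ge3$ and $\beta>0$, the sequence $p_N(\beta,-1)$ converges \cite{bgt}. This is used only to assert that the common limit in Theorem \ref{main} exists.

\end{document}
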